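# A short proof of the Miao–Schroeder characterization of Ptolemy boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Schroeder proved that the complete Ptolemy Möbius spaces are exactly the boundaries of asymptotically $\mathrm{PT}_{-1}$ spaces. We give a short, self-contained proof. We replace a maximum by a sum in the Bonk–Schramm cone, and the main estimate becomes a single polynomial identity. The error term disappears, so every complete Ptolemy Möbius space bounds a strongly hyperbolic space. The same cone shows that every Gromov hyperbolic space, visual or not, is roughly similar to a strongly hyperbolic space.

## 1. Introduction

Let $X$ be a metric space with distance $|xy|$. For $\delta\ge0$, consider the condition that all $x_1,x_2,x_3,x_4\in X$ satisfy

$$
e^{\frac12(|x_1x_3|+|x_2x_4|)}\le e^{\frac12(|x_1x_2|+|x_3x_4|)}+e^{\frac12(|x_1x_4|+|x_2x_3|)}+\delta e^{R/2},
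\tag{$P_\delta$}
$$

where $R=\max_{i,j}|x_ix_j|$. The space is *asymptotically $\mathrm{PT}_{-1}$* if $(P_\delta)$ holds for some $\delta$ [MS]. Condition $(P_0)$ is *strong hyperbolicity* with parameter $1$ [NŠ]. The other definitions are recalled in Section 2.

The characterization consists of the following two statements.

**Theorem A.** *An asymptotically $\mathrm{PT}_{-1}$ space $X$ is Gromov hyperbolic and boundary continuous. For every $o\in X$, the function $e^{-(\cdot|\cdot)_o}$ is a bounded, complete Ptolemy metric on $\partial X$. These metrics are all Möbius equivalent, so they define a canonical complete Ptolemy Möbius structure on $\partial X$.*

**Theorem B.** *Every complete Ptolemy Möbius space is Möbius equivalent to the boundary, with its canonical structure, of a metric space satisfying $(P_0)$.*

We also prove the following complement.

**Theorem C.** *For every Gromov hyperbolic metric space $X$ there are $\lambda>0$ and a metric $|\cdot|'$ on the same set which satisfies $(P_0)$ and*
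$$\lambda|xy|-\log2\le |xy|'\le\lambda|xy|+\log9\qquad(x,y\in X).$$

### Previous results

Miao and Schroeder [MS, Theorems 1.1–1.3] obtained Theorem A, and Theorem B with $(P_4)$ in place of $(P_0)$. They also showed that every *visual* Gromov hyperbolic space is roughly similar to an asymptotically $\mathrm{PT}_{-1}$ space. Theirs is the only earlier proof of the characterization that I know. It uses the Bonk–Schramm metric [BS]

$$
\rho\big((z,h),(z',h')\big)=2\log\frac{d(z,z')+\max(h,h')}{\sqrt{hh'}}.
\tag{1}
$$

They verify $(P_4)$ by a long chain of estimates on products of maxima. Three further lemmas then identify the boundary and its Möbius structure.

For $\delta=0$, Nica and Špakula [NŠ, Theorem 4.2 and Remark 5.3] gave short proofs of boundary continuity and of the triangle and Ptolemy inequalities on the boundary. Xiao and Zhang [XZ, Theorem 2] showed that $2\log(1+d)$ satisfies $(P_0)$ whenever $d$ is Ptolemy. This is the constant-height case of Lemma 1 below, and it does not realize a prescribed boundary. Biswas [B] constructs geodesic fillings of compact antipodal spaces, which is a different setting.

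### What is new

1. **The proof of Theorem B.** We use $h+h'$ in place of $\max(h,h')$. The four-point inequality then follows from one identity, (3). By taking the cone over a bounded metric, we read off both the boundary and its Möbius structure from one formula, (4).
2. **Stronger conclusions.** We obtain $\delta=0$, which is false for the metric (1). Theorem C needs neither visuality nor the Bonk–Schramm rough isometry theorem used in [MS].
3. **A streamlined proof of Theorem A.** The idea of rescaling $(P_\delta)$ at a base point comes from [MS]. Here one rescaled inequality, (5), replaces their three separate estimates. We also write out the proofs of completeness and of independence of the base point.

No result from the literature is used without proof.

## 2. Definitions

We follow the conventions of [MS].

**Möbius spaces.** An *extended metric* $d$ on a set $Z$ is either a metric, or a metric on $Z\setminus\{\omega\}$ together with one *remote point* $\omega$ at infinite distance from all others. If no entry of $(x,y,z,w)$ occurs three or more times, its *cross-ratio triple* is the projective point
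$$\big(d(x,y)d(z,w):d(x,z)d(y,w):d(x,w)d(y,z)\big),$$
where infinite distances are read as $1$. Multiplying each $d(x,y)$ by $\mu(x)\mu(y)$, for a positive function $\mu$, does not change these triples.

Extended metrics with the same triples are *Möbius equivalent*. An equivalence class $\mathcal M$ is a *Möbius structure*, and $(Z,\mathcal M)$ is a *Möbius space*. Two Möbius spaces are equivalent if a bijection between them preserves the triples. As in [MS], the space in Theorem B has at least two points.

An extended metric, or its Möbius structure, is *Ptolemy* if the entries of each triple satisfy the triangle inequality. An extended metric is *complete* if its finite part is a complete metric space and it has a remote point whenever that part is unbounded. A Möbius structure is complete if it is represented by a complete extended metric.

**Hyperbolic spaces.** Put
$$(x|y)_o=\tfrac12(|ox|+|oy|-|xy|),\qquad q_o(x,y)=e^{-(x|y)_o}.$$
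The triangle inequality gives
$$e^{-|ox|}=q_o(x,x)\le q_o(x,y)\le q_o(x,o)=1.\tag{2}$$

The space $X$ is *Gromov hyperbolic* if there is $c\ge 0$ such that all quadruples satisfy
$$|x_1x_3|+|x_2x_4|\le\max\{|x_1x_2|+|x_3x_4|,\ |x_1x_4|+|x_2x_3|\}+2c.$$
Equivalently, $q_o(x,z)\le e^c\max\{q_o(x,y),q_o(y,z)\}$ for all $o,x,y,z$.

A sequence $(x_i)$ *converges at infinity* if $q_o(x_i,x_j)\to0$ as $i,j\to\infty$. Two such sequences are *equivalent* if $q_o(x_i,x_i')\to0$. These notions do not depend on $o$. The classes form the boundary $\partial X$, and each such sequence is said to converge to its class.

The space is *boundary continuous* if, for every $o$ and all sequences $x_i\to\xi$, $y_i\to\eta$ with $\xi,\eta\in X\cup\partial X$, the numbers $q_o(x_i,y_i)$ have a limit that is independent of the chosen sequences. We denote this limit by $q_o(\xi,\eta)=e^{-(\xi|\eta)_o}$.

## 3. Proof of Theorem B

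**Lemma 1.** *Let $(Z,d)$ be a Ptolemy metric space. For $x=(z,h)$ and $x'=(z',h')$ in $Z\times(0,\infty)$, put $D(x,x')=d(z,z')+h+h'$. Then*
$$|xx'|=2\log\frac{D(x,x')}{\sqrt{hh'}}\quad(x\ne x'),\qquad |xx|=0,$$
*defines a metric satisfying $(P_0)$.*

*Proof.* Write $x_i=(z_i,h_i)$, $d_{ij}=d(z_i,z_j)$ and $D_{ij}=D(x_i,x_j)$. Distinct points have positive distance because $h+h'>\sqrt{hh'}$. For three distinct points, the triangle inequality says $D_{12}D_{23}\ge h_2D_{13}$. With $a=h_1+d_{12}$ and $b=h_3+d_{23}$, we indeed have
$$D_{12}D_{23}=(a+h_2)(b+h_2)\ge h_2(a+b)\ge h_2D_{13}.$$

For four distinct points, the three terms of $(P_0)$ have the common denominator $\sqrt{h_1h_2h_3h_4}$. So $(P_0)$ follows from the identity

$$
\begin{aligned}
D_{12}D_{34}+D_{14}D_{23}-D_{13}D_{24}
={}&(d_{12}d_{34}+d_{14}d_{23}-d_{13}d_{24})\\
&+h_1(d_{23}+d_{34}-d_{24})+h_2(d_{14}+d_{34}-d_{13})\\
&+h_3(d_{12}+d_{14}-d_{24})+h_4(d_{12}+d_{23}-d_{13})\\
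&+2h_1h_3+2h_2h_4 .
\end{aligned}
\tag{3}
$$

The first bracket is nonnegative by the Ptolemy inequality, and the other four by the triangle inequality.

Quadruples with a repeated point satisfy $(P_0)$ in any metric space. If $x_1=x_3$ or $x_2=x_4$, this follows from the triangle inequality. In the other cases the left side equals a term on the right. ∎

Now let $(Z,\mathcal M)$ be a complete Ptolemy Möbius space.

**Step 1: $\mathcal M$ contains a bounded complete metric.** This is the usual sphericalization; compare [XZ, Theorem 3]. Take a complete $d\in\mathcal M$. If it has no remote point, it is bounded by definition. Otherwise fix $p\ne\omega$, put $u(x)=1+d(p,x)$, and define
$$\hat d(x,y)=\frac{d(x,y)}{u(x)u(y)},\qquad \hat d(x,\omega)=\frac1{u(x)}\qquad(x,y\ne\omega).$$
The triangle inequalities for $\hat d$ read
$$d(x,z)u(y)\le d(x,y)u(z)+d(y,z)u(x),\qquad |u(x)-u(y)|\le d(x,y)\le u(x)+u(y).$$
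The first is the sum of a triangle inequality and a Ptolemy inequality for $d$. The others follow from the triangle inequality for $d$. So $\hat d$ is a bounded metric in $\mathcal M$.

If a $\hat d$-Cauchy sequence does not converge to $\omega$, then $u$ is bounded on a tail of it. That tail is $d$-Cauchy, so it converges for $d$ and hence for $\hat d\le d$. Thus $\hat d$ is complete.

**Step 2: the boundary of the cone.** Let $d\in\mathcal M$ be bounded and complete. Give $X=Z\times(0,1]$ the metric of Lemma 1, and fix a point $o=(p,1)$. For distinct $x,x'\in X\setminus\{o\}$ the square roots cancel, leaving

$$
q_o(x,x')=\frac{D(x,x')}{D(o,x)\,D(o,x')}.
\tag{4}
$$

For $x=x'\ne o$, the left side is half the right side. Since $1\le D(o,\cdot)\le 2+\operatorname{diam}Z$ and $q_o(o,\cdot)=1$, the ratio $q_o/D$ lies between two positive constants on all of $X\times X$.

Hence a sequence $x_i=(z_i,h_i)$ converges at infinity exactly when $D(x_i,x_j)\to0$, that is, when $(z_i)$ is Cauchy and $h_i\to0$. Two such sequences are equivalent exactly when $d(z_i,z_i')\to0$. Since $d$ is complete, $[(x_i)]\mapsto\lim z_i$ is a bijection $\partial X\to Z$. Under this bijection, the limit of (4) is
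$$q_o(z,z')=\frac{d(z,z')}{(1+d(p,z))(1+d(p,z'))},$$
which is Möbius equivalent to $d$. ∎

## 4. Proof of Theorem A

Assume that $X$ satisfies $(P_\delta)$.

**Hyperbolicity.** Let $M=\max\{|x_1x_2|+|x_3x_4|,\ |x_1x_4|+|x_2x_3|\}$. Each distance $|x_ix_j|$ is at most half the perimeter of the quadrilateral $x_1x_2x_3x_4$, so $R\le M$. Thus $(P_\delta)$ gives $|x_1x_3|+|x_2x_4|\le M+2\log(2+\delta)$.

**The rescaled inequality.** Fix $o$, and write $q=q_o$, $q_{ij}=q(x_i,x_j)$ and $t_i=e^{-|ox_i|/2}$. Then $q_{ij}=t_it_je^{|x_ix_j|/2}$. Multiply $(P_\delta)$ by $t_1t_2t_3t_4$. The error term becomes $\delta q_{ij}t_kt_l$ for some labelling $\{i,j,k,l\}=\{1,2,3,4\}$. Each of $q_{ij},t_k,t_l$ is at most $1$, and $t_1$ or $t_2$ occurs unless $\{i,j\}=\{1,2\}$. Therefore

$$
q_{13}q_{24}\le q_{12}q_{34}+q_{14}q_{23}+\delta\max\{t_1,\,t_2,\,q_{12}t_3\}.
\tag{5}
$$

**Boundary continuity.** By (2), the maximum in (5) is at most $\sqrt{q_{12}}$. Taking $x_4=o$ and using symmetry gives

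$$
|q(x,y)-q(x',y)|\le K\sqrt{q(x,x')},\qquad K=1+\delta.
\tag{6}
$$

The left side is also at most $|xx'|$, because $(\cdot|y)_o$ is nonnegative and $1$-Lipschitz. So, with $\sigma(x,x')=\min\{|xx'|,K\sqrt{q(x,x')}\}$,
$$|q(x,y)-q(x',y')|\le\sigma(x,x')+\sigma(y,y').$$
If $(x_i)$ and $(x_i')$ converge to the same point of $X\cup\partial X$, then $\sigma(x_i,x_j)\to0$ and $\sigma(x_i,x_i')\to0$. Hence, for $x_i\to\xi$ and $y_i\to\eta$, the sequence $q(x_i,y_i)$ is Cauchy and its limit depends only on $\xi$ and $\eta$. This is boundary continuity. Passing to limits, (6) holds on $X\cup\partial X$.

**Triangle and Ptolemy inequalities.** Let $x_1,x_2,x_3$ tend to boundary points in (5). Then $t_k=\sqrt{q_{kk}}\to0$ for $k=1,2,3$, so the error term vanishes. With $x_4=o$ we get the triangle inequality for $q$ on $\partial X$. With $x_4$ tending to a boundary point we get the Ptolemy inequality. By the definition of $\partial X$, we have $q(\xi,\eta)=0$ exactly when $\xi=\eta$. So $q$ is a Ptolemy metric on $\partial X$, bounded by $1$.

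**Completeness.** Let $(\xi_n)$ be Cauchy in $(\partial X,q)$. Choose $x_n\in X$ with $q(x_n,\xi_n)\le n^{-2}$; any sufficiently late term of a sequence representing $\xi_n$ will do. By (6),
$$q(x_n,x_m)\le q(\xi_n,\xi_m)+K/n+K/m\to0.$$
So $(x_n)$ converges to some $\xi\in\partial X$, and $q(\xi_n,\xi)\le q(x_n,\xi)+K/n\to0$.

**Change of base point.** For $o'\in X$ we have
$$q_{o'}(x,y)=\mu(x)\mu(y)\,q(x,y),\qquad \mu(x)=\frac{e^{-|oo'|/2}}{q(x,o')}.$$
By boundary continuity and (2), this formula extends to $\partial X$ with $\mu$ positive and finite. So $q_{o'}$ and $q_o$ are Möbius equivalent. ∎

This completes the proof of the characterization.

## 5. Proof of Theorem C

We take the cone over $X$ itself instead of over $\partial X$. We need two known facts and include their proofs. The first is attributed to Lytchak in [MS]; see [FS, Proposition 8] and also [K, Lemma 1.2].

**Lemma 2.** *If $m$ is a metric, then $d=\sqrt m$ is a Ptolemy metric.*

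*Proof.* The square root is increasing and subadditive, so $d$ is a metric. For four distinct points put $a=d_{12}$, $b=d_{23}$, $A=d_{34}$, $B=d_{14}$. Average the bounds $d_{13}^2\le a^2+b^2$ and $d_{13}^2\le A^2+B^2$ with weights $AB$ and $ab$. This gives the first inequality below, and the second follows by symmetry:
$$d_{13}^2\le(aA+bB)\,\frac{aB+Ab}{ab+AB},\qquad d_{24}^2\le(aA+bB)\,\frac{ab+AB}{aB+Ab}.$$
(The right sides are the classical formulas for the squared diagonals of a cyclic quadrilateral.) Multiplying gives $d_{13}d_{24}\le aA+bB$. ∎

Let $X$ be Gromov hyperbolic with constant $c$. Fix $o\in X$ and $\varepsilon>0$ with $e^{2\varepsilon c}\le2$, and put $r=q_o^{\,\varepsilon}$. Applying hyperbolicity twice gives
$$r(x,w)\le2\max\{r(x,y),r(y,z),r(z,w)\}.\tag{7}$$
The second known fact is Frink's chain construction [F].

**Lemma 3.** *There is a metric $m$ on $X$ with $r(x,y)/2\le m(x,y)\le r(x,y)$ for all $x\ne y$.*

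*Proof.* Put $m(x,x)=0$. For $x\neq y$, let $m(x,y)$ be the infimum of the sums $S=\sum_{i=1}^n r(x_{i-1},x_i)$ over chains from $x_0=x$ to $x_n=y$. It suffices to show that $r(x_0,x_n)\le2S$ for every chain, which we do by induction on $n\ge1$.

Choose a link $x_{k-1}x_k$ such that the parts of the chain before and after it each have sum at most $S/2$. Then $r(x_0,x_{k-1})$ and $r(x_k,x_n)$ are at most $S$. This follows from the induction hypothesis, or from (2) if the part is empty. Also $r(x_{k-1},x_k)\le S$. Now apply (7). ∎

*Proof of Theorem C.* Apply Lemma 1 to the Ptolemy space $(X,\sqrt m)$. Put $h(x)=\sqrt{r(x,x)}$ and $f(x)=(x,h(x))$. Since $f$ is injective, $|xy|'=|f(x)f(y)|$ is a metric on $X$ satisfying $(P_0)$.

Let $x\ne y$. By (2), both $h(x)$ and $h(y)$ are at most $\sqrt{r(x,y)}$. So Lemma 3 gives
$$\tfrac12\,r(x,y)\le D(f(x),f(y))^2\le9\,r(x,y).$$
Divide by $h(x)h(y)$ and take logarithms. Since $r(x,y)/(h(x)h(y))=e^{\varepsilon|xy|/2}$, the theorem follows with $\lambda=\varepsilon/2$. ∎

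## 6. Comparison with the Bonk–Schramm cone

The metric of Lemma 1 is discrete, but it has the same large-scale geometry as the metric $\rho$ in (1). Indeed, $\min(h,h')\le\sqrt{hh'}$ gives
$$e^{\rho(x,x')/2}\le e^{|xx'|/2}\le e^{\rho(x,x')/2}+1,$$
so the two metrics differ by at most $2\log2$. Substituting these bounds into $(P_0)$ shows that $\rho$ satisfies $(P_6)$. Thus identity (3) also recovers the result of [MS] that the Bonk–Schramm cone over a Ptolemy space is asymptotically $\mathrm{PT}_{-1}$.

For $\rho$ the error term cannot be dropped, even over the two-point space $\{0,1\}\subset\mathbb R$. Take
$$x_1=(0,1),\quad x_2=(1,1),\quad x_3=(1,\tfrac14),\quad x_4=(0,\tfrac14).$$
After clearing denominators, $(P_0)$ would say $2\cdot2\le2\cdot\frac54+1\cdot1$, which is false.
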